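\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\Law}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}[1]{[\![#1]\!]}

\title[The mean-field convergence rate in Hilbert spaces]{The Optimal Convergence Rate for Controlled Interacting Particle Systems in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

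\begin{abstract}
De Feo, Gozzi, \'Swi\k{e}ch and Wessels proved that the value functions of $n$ controlled interacting stochastic evolution equations converge to a mean-field limit when the noise is purely common and the data are Lipschitz in the weak norm defined by a compact operator $B$. We show that the optimal rate under their hypotheses is $\eps_n=\sup_k(\lambda_1\cdots\lambda_k/n)^{1/k}$, where the $\lambda_k$ are the eigenvalues of $B^{1/2}$. We then add idiosyncratic noise and allow both diffusion coefficients to be degenerate and controlled. The rate is still $\eps_n$ if $\lambda_k\asymp k^{-b}$, in which case $\eps_n\asymp(\log n)^{-b}$, and it is $\eps_n^{1-o(1)}$ for every compact $B$. For every non-compact $B$ there are data for which convergence fails.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $H$ be a real separable Hilbert space of infinite dimension. We study $n$ particles $\bx(s)=(x_1(s),\dots,x_n(s))\in H^n$ that evolve on $[t,T]$ according to
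\begin{equation}\label{state}
\begin{cases}
dx_i=[Ax_i+f(x_i,\mu_{\bx(s)},a_i)]\,ds+\sigma(x_i,\mu_{\bx(s)},a_i)\,dW+\gamma(x_i,\mu_{\bx(s)},a_i)\,dW^i,\\
x_i(t)=x_i .
\end{cases}
\end{equation}
Here $A$ is a maximal dissipative operator, $\mu_{\bx}=\frac1n\sum_i\delta_{x_i}$, $W$ is a common noise and $W^1,\dots,W^n$ are idiosyncratic noises. A planner who observes all the noises chooses $\mathbf a=(a_1,\dots,a_n)$ to minimize
\begin{equation}\label{cost}
J_n(t,\bx;\mathbf a)=\frac1n\sum_{i=1}^n\E\Big[\int_t^T l(x_i(s),\mu_{\bx(s)},a_i(s))\,ds+\mathcal U_T(x_i(T),\mu_{\bx(T)})\Big].
\end{equation}
Let $u_n(t,\bx)$ be the infimum, and let $\V(t,\mu)$ be the value of the corresponding mean-field problem.

Our starting point is the convergence theorem of de Feo, Gozzi, \'Swi\k{e}ch and Wessels \cite[Theorem 5.7]{dFGSW}. They assume that $\gamma=0$, that $\sigma$ is not controlled, and that the data satisfy Lipschitz conditions in the norm $|B^{1/2}x|$, where $B$ is a compact operator adapted to $A$. They prove that $u_n(t,\bx)-\V(t,\mu_\bx)\to0$ uniformly on sets of bounded second moment, and they characterize $\V$ by a Hamilton--Jacobi--Bellman (HJB) equation. Their proof uses the Arzel\`a--Ascoli theorem and gives no rate. We find the rate and remove both restrictions on the noise.

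\paragraph{\textbf{Literature: finite dimensional state spaces.}}
General convergence theorems are due to Lacker \cite{La} and to Djete, Possama\"i and Tan \cite{DPT}. Rates that need no smoothness of $\V$ were obtained in \cite{CDJS,DDJ} for non-degenerate idiosyncratic noise, in \cite{CDJM} for degenerate or vanishing idiosyncratic noise, and in \cite{DJS} for purely common noise. Munoz \cite{Mu} proved the optimal rate $n^{-1/d}$ on the torus of dimension $d\ge3$, for additive non-degenerate idiosyncratic noise and additive common noise. For Wasserstein--Lipschitz data these estimates depend on the dimension, and they do not allow an unbounded operator in the drift.

\paragraph{\textbf{Literature: infinite dimensional state spaces.}}
Besides \cite{dFGSW}, there are the qualitative limit theorems of Criens \cite{Cr} and of Criens and Ritter \cite{CR} for controlled SPDEs with idiosyncratic noise. For $\gamma=0$, the identity $u_n(t,\bx)=\V(t,\mu_\bx)$ holds under a differentiability hypothesis on $\V$ \cite[Theorem 7.1]{dFGSW}. For a different class of problems, path-dependent ones with uncontrolled diffusion and no common noise, Lauri\`ere and Talbi \cite{LT} obtained the bound $(\log\log n/\log n)^{1/4}$. For independent samples, Lei \cite{Le} found the Wasserstein rate of the empirical measure under ellipsoidal moment conditions with polynomially or geometrically decaying axes.

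\paragraph{\textbf{Contributions.}}
Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the eigenvalues of $B^{1/2}$, and put
\begin{equation}\label{epsn}
\eps_n:=\sup_{k\ge1}\Big(\frac{\lambda_1\cdots\lambda_k}{n}\Big)^{1/k},\qquad |\bx|_2^2:=\frac1n\sum_{i=1}^n|x_i|^2 .
\end{equation}
Up to a universal factor, $\eps_n$ is the smallest radius for which $n$ balls in the weak norm cover the unit ball of $H$ \cite{GKS}. For example, $\eps_n\asymp(\log n)^{-b}$ if $\lambda_k\asymp k^{-b}$, and $\eps_n\asymp e^{-\sqrt{2c\log n}}$ if $\lambda_k\asymp e^{-ck}$. Theorems \ref{main} and \ref{optimal} give the following.
\begin{enumerate}[label=(\roman*)]
\item Under the hypotheses of \cite[Theorem 5.7]{dFGSW}, for every compact $B$,
\[
0\le u_n(t,\bx)-\V(t,\mu_\bx)\le C(1+|\bx|_2)\,\eps_n .
\]
\item For the general system \eqref{state},
\[
|u_n(t,\bx)-\V(t,\mu_\bx)|\le C(1+|\bx|_2)\,\eps_n
\]
if $\sup_k\lambda_k/\lambda_{2k}<\infty$. If the drift is Lipschitz in the weak norm, it suffices that the $\lambda_k$ decay at most exponentially. For every compact $B$ the bound holds with $\eps_n^\theta$ in place of $\eps_n$, for each $\theta<1$.
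\item The rate $\eps_n$ cannot be improved for any compact $B$. For any non-compact $B$, uniform convergence can fail, and with idiosyncratic noise even convergence at $\bx=0$ can fail.
\end{enumerate}

\paragraph{\textbf{Comparison with the state of the art.}}
To our knowledge no rate was known for \eqref{state} with merely Lipschitz data. The upper bound for $u_n$ uses conditionally independent copies of a mean-field control, as is usual in finite dimensions.

For the lower bound we follow the plan of Munoz \cite{Mu}: a mean-field competitor copies the controls of the particles and is repeatedly reattached to them, and the idiosyncratic paths are then frozen. His estimates rest on the smoothing of the heat semigroup, which is absent here. We instead blur each particle by an auxiliary Gaussian vector whose covariance is compatible with $e^{sA}$, and we reattach at no cost whenever the blurred positions agree. The reattachment errors then telescope (Proposition \ref{relabel}).

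One case remains open: when $\gamma\ne0$ and neither condition in (ii) holds, we do not know whether $\theta=1$ is allowed. We also do not study the HJB equation for $\gamma\neq0$.

\paragraph{\textbf{Applications.}}
For the delay equations and the vintage capital equations considered in \cite{dFGSW}, the rate is $1/\log n$; see Section \ref{sec:app}.

\section{Notation}
\begin{itemize}
\item $H$ has inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. The noise space $\Xi$ and the control space $\Lambda$ are real separable Hilbert spaces, and controls take values in a nonempty set $\tilde\Lambda\subset\Lambda$. We also write $|\cdot|$ for the norms of $\Lambda$ and of the Hilbert--Schmidt class $L_2(\Xi,H)$.
\item For a bounded, self-adjoint, strictly positive operator $B$, we set $|x|_{-1}^2=\langle Bx,x\rangle$. If $B$ is compact, $(e_k)$ is an orthonormal basis with $Be_k=\lambda_k^2e_k$, and $P_k$ is the orthogonal projection onto $H_k=\operatorname{span}(e_1,\dots,e_k)$.
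\item $\mathcal P_2(H)$ is the set of probability measures with $\mathcal M_2(\mu)=\int|x|^2d\mu<\infty$. The $r$-Wasserstein distances for $|\cdot|$ and $|\cdot|_{-1}$ are $d_r$ and $d_{-1,r}$. Throughout, $r\in[1,2)$ and $\beta=\frac1r-\frac12$.
\item On a product probability space $\Omega\times\Omega'$, the symbols $\PP,\E$ refer to the product measure. The symbols $\mathbf P,\mathbf E$ and $\Law(\cdot)$ denote probability, expectation and law on $\Omega$, with $\omega'\in\Omega'$ held fixed.
\item Constants $C$ depend only on $T$, $r$, $B$ and the constants in the assumptions.
\end{itemize}

\section{The Control Problems}

\subsection{The Particle Problem}
The space $\Omega'$ carries independent cylindrical Wiener processes $W,W^1,\dots,W^n$ in $\Xi$, started at time $t$, with augmented filtration $(\mathcal F_s)$. Admissible controls $a_i$ are progressively measurable, square integrable and $\tilde\Lambda$-valued. Solutions are always mild solutions, and $u_n(t,\bx)=\inf_{\mathbf a}J_n(t,\bx;\mathbf a)$.

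\subsection{The Limit Problem}\label{sec:limit}
Let $\Omega$ carry three independent objects: an initial state $X_0$ with law $\mu$, a uniform variable $\upsilon$ on $(0,1)$, and a cylindrical Wiener process $W^*$. Consider a \emph{triple} $(X,\nu,a)$ of progressively measurable processes on $\Omega\times\Omega'$ with values in $H$, $\mathcal P_2(H)$ and $\tilde\Lambda$. We require that $\nu$ depends only on $\omega'$, that $\sup_s\E[|X(s)|^2+\mathcal M_2(\nu(s))]<\infty$, and that $\|a\|^2:=\E\int_t^T|a|^2ds<\infty$. Set
\begin{align*}
\Phi(X,\nu,a)(s)&=e^{(s-t)A}X(t)+\int_t^se^{(s-u)A}\big[f(X,\nu,a)\,du+\sigma(X,\nu,a)\,dW+\gamma(X,\nu,a)\,dW^*\big],\\
\mathcal J(X,\nu,a)&=\E\Big[\int_t^Tl(X,\nu,a)\,ds+\mathcal U_T(X(T),\nu(T))\Big].
\end{align*}
The mean-field state equation is
\begin{equation}\label{MKV}
Y=\Phi(Y,\Law(Y),a),\qquad Y(t)=X_0 .
\end{equation}
The value $\V(t,\mu)$ is the infimum of $\mathcal J(Y,\Law(Y),a)$ over the controls $a$ adapted to $(X_0,\upsilon,W^*,W)$.

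The particle system is also an instance of \eqref{MKV}. Take $\Omega=\{1,\dots,n\}$ with the uniform measure, $X_0(i)=x_i$, $W^*(i,\cdot)=W^i$ and $a(i,\cdot)=a_i$. Then $\Law(Y(s))=\mu_{\bx(s)}$ and $\mathcal J=J_n$. The estimates of Section \ref{sec:prelim} apply to both choices of $\Omega$.

\begin{remark}\label{freeze}
Neither value decreases if the controls may also depend on a further random variable on $\Omega'$ that is independent of the noises driving the equation. Indeed, by Fubini's theorem and pathwise uniqueness, the cost is then the average of the costs of the admissible controls obtained by fixing that variable. In particular, controls in the limit problem may depend on $W^1,\dots,W^n$.
\end{remark}

\begin{remark}
In the setting of \cite{dFGSW}, $\V(t,\mu_\bx)$ is the limit found there. That limit is the value of \eqref{MKV} with $\Omega=(0,1)$, a step function $X_0$, and controls that may use $\omega\in\Omega$ from the start. When $\gamma=0$, the pair $(\upsilon,W^*)$ serves only to randomize. Given $X_0$, each of $\omega$, $\upsilon$ and $(\upsilon,W^*)$ is atomless and can be used to simulate the others, so the two values agree.
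\end{remark}

\section{Assumptions and Preliminaries}\label{sec:prelim}

\begin{assumption}\label{A1}
$A$ is linear, densely defined and maximal dissipative. The operator $B$ is bounded, self-adjoint and strictly positive, $A^*B$ is bounded, and $-A^*B+c_0B\ge0$ for some $c_0\ge0$.
\end{assumption}

\begin{assumption}\label{A2}
$B$ is compact.
\end{assumption}

\begin{assumption}\label{A3}
The maps $f$ (with values in $H$) and $\sigma,\gamma$ (with values in $L_2(\Xi,H)$) are continuous on $H\times\mathcal P_2(H)\times\tilde\Lambda$. For all arguments and for $\varsigma\in\{\sigma,\gamma\}$,
\begin{gather}
\langle f(x,\mu,q)-f(y,\nu,q),B(x-y)\rangle\le C\big(|x-y|_{-1}^2+d_{-1,r}^2(\mu,\nu)\big),\label{f1}\\
|f(x,\mu,q)-f(y,\nu,q)|\le C\big(|x-y|+d_r(\mu,\nu)\big),\qquad |f(0,\delta_0,q)|\le C(1+|q|),\label{f2}\\
|\varsigma(x,\mu,q)-\varsigma(y,\nu,q)|\le C\big(|x-y|_{-1}+d_{-1,r}(\mu,\nu)\big),\qquad|\varsigma(0,\delta_0,q)|\le C.\label{sig}
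\end{gather}
\end{assumption}

\begin{assumption}\label{A4}
The costs $l$ and $\mathcal U_T$ are continuous. They are Lipschitz in $(x,\mu)$ for $|\cdot|_{-1}$ and $d_{-1,r}$, uniformly in $q$. Moreover $|\mathcal U_T(0,\delta_0)|\le C$ and $C^{-1}|q|^2-C\le l(0,\delta_0,q)\le C(1+|q|^2)$ on $\tilde\Lambda$.
\end{assumption}

The hypotheses of \cite[Theorem 5.7]{dFGSW} imply these four assumptions, with $\gamma=0$. In one part of Theorem \ref{main} we use the following stronger form of \eqref{f1}:
\begin{equation}\label{Lip}
|f(x,\mu,q)-f(y,\nu,q)|_{-1}\le C\big(|x-y|_{-1}+d_{-1,r}(\mu,\nu)\big).
\end{equation}

\subsection{Normalizations and a Priori Bounds}
In this section and the next, Assumptions \ref{A1}--\ref{A4} are in force. In the proofs we take $t=0$, since the constants depend only on an upper bound for the horizon. After multiplying $B$ by a constant, $\lambda_1=1$. After replacing $A$ by $A-c_0$ and $f$ by $f+c_0x$, we have $c_0=0$. Then $e^{sA}$ is a contraction for both $|\cdot|$ and $|\cdot|_{-1}$.

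The usual fixed point argument, \eqref{maximal} and Gr\"onwall's lemma show that \eqref{MKV} has a unique solution. If $X_0$ has law $\mu_\bx$ and $R=1+|\bx|_2$, they also give
\begin{equation}\label{apriori}
\E\sup_s|Y(s)|^2\le C(R^2+\|a\|^2).
\end{equation}
The cost of $a$ is therefore at least $C^{-1}\|a\|^2-C(R+\|a\|)$, while a fixed constant control costs at most $CR$. Hence, in both problems,
\begin{equation}\label{apriori2}
|u_n(0,\bx)|+|\V(0,\mu_\bx)|\le CR,\qquad \|a\|\le CR\ \text{ for every $1$-optimal control }a.
\end{equation}

\subsection{The Numbers $\eps_n$}
For $\eps\in(0,1]$ let
\[
m(\eps)=\#\{k:\lambda_k\ge\eps\},\qquad N(\eps)=\prod_{k\ge1}\max(1,\lambda_k/\eps)=\max_{k\ge1}\frac{\lambda_1\cdots\lambda_k}{\eps^k}.
\]
Thus $N(\eps)\le n$ if and only if $\eps\ge\eps_n$. In particular $\eps_1=1$ and $\eps_n\downarrow0$. For $\eps\le\eps'\le1$ and every integer $p\ge1$,
\begin{equation}\label{N}
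\frac{N(\eps')}{N(\eps)}\le\Big(\frac\eps{\eps'}\Big)^{m(\eps')},\qquad\frac{N(\eps')}{N(\eps)}\le C_p\Big(\frac\eps{\eps'}\Big)^p .
\end{equation}
Indeed, the ratio of the $k$-th factors is at most $\min(1,\lambda_k^{-1}\eps/\eps')$, and it equals $\eps/\eps'$ for $k\le m(\eps')$. The second bound uses $\dim H=\infty$.

\subsection{A Property of the Drift}
For $\eps\in(0,1]$ and $m=m(\eps)$, define
\begin{equation}\label{star}
|\zeta|_*^2=\sum_{k\le m}w_k\lambda_k^2\langle\zeta,e_k\rangle^2+\eps^2|\zeta|^2,\qquad
w_k=\begin{cases}1&\text{if \eqref{Lip} is assumed},\\ (1+\log_2(\lambda_k/\eps))^3&\text{otherwise}.\end{cases}
\end{equation}
Note that $|\zeta|_{-1}\le|\zeta|_*$. The next lemma says that the one-sided condition \eqref{f1} gives a two-sided bound, at the price of the weights $w_k$.

\begin{lemma}\label{drift}
With $C$ independent of $\eps$, for all arguments and all $\zeta\in H$,
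\[
|\langle f(x,\mu,q)-f(y,\nu,q),B\zeta\rangle|\le C\big(|x-y|_{-1}+\eps|x-y|+d_{-1,r}(\mu,\nu)\big)|\zeta|_* .
\]
\end{lemma}

\begin{proof}
This is clear under \eqref{Lip}, so we treat the other case. We omit $q$ and write $\Delta=d_{-1,r}(\mu,\nu)$. For $j\in\mathbb Z$ let $\Pi_j$ project onto the span of the $e_k$ with $2^j\eps\le\lambda_k<2^{j+1}\eps$. Then
\begin{equation}\label{shell}
|w|\,|Bv|\le2|w|_{-1}|v|_{-1}\qquad(v\in\Pi_iH,\ w\in\Pi_jH,\ i\le j).
\end{equation}
Take such $v,w$, and suppose that either $v=0$ or $\mu=\nu$. Put $F=f(y+v,\mu)-f(y,\nu)$ and $F'=f(y+v+w,\mu)-f(y+v,\mu)$. By \eqref{f1},
\[
\langle F+F',B(v+w)\rangle\le C(|v|_{-1}^2+|w|_{-1}^2+\Delta^2).
\]
By \eqref{f2}, the terms $\langle F,Bv\rangle$, $\langle F',Bv\rangle$ and $\langle F',Bw\rangle$ are bounded in absolute value by $C|v||Bv|$, $C|w||Bv|$ and $C|w||Bw|$. So \eqref{shell} gives $\langle F,Bw\rangle\le C_1(|v|_{-1}^2+|w|_{-1}^2+\Delta^2)$. The choice $w=\Pi_jF/(2C_1)$ yields
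\begin{equation}\label{oneshell}
|\Pi_jF|_{-1}\le C(|v|_{-1}+\Delta).
\end{equation}

Now let $F=f(x,\mu)-f(y,\nu)$ be general, let $v=x-y$, and fix $j$. We pass from $(y,\nu)$ to $(x,\mu)$ in three stages. First we change $\nu$ to $\mu$ and use \eqref{oneshell}. Next we add $v'=\sum_{i>j}\Pi_iv$. By \eqref{f2}, this changes $\Pi_jf$ by at most $C2^{j+1}\eps|v'|\le C|v|_{-1}$ in the weak norm. Finally we add $\Pi_jv,\Pi_{j-1}v,\dots$ one at a time, using \eqref{oneshell} and the continuity of $f$. The result is
\[
|\Pi_jF|_{-1}\le C\Big(\Delta+|v|_{-1}+\sum_{i\le j}|\Pi_iv|_{-1}\Big)\le C(1+j^+)^{1/2}\big(\Delta+|v|_{-1}+\eps|v|\big),
\]
where we used $\sum_{i<0}|\Pi_iv|_{-1}\le2\eps|v|$. It remains to note that $|\langle F,B\zeta\rangle|\le\sum_j|\Pi_jF|_{-1}|\Pi_j\zeta|_{-1}$ and that
\[
\sum_j(1+j^+)^{1/2}|\Pi_j\zeta|_{-1}\le2\eps|\zeta|+C\Big(\sum_{j\ge0}(1+j)^3|\Pi_j\zeta|_{-1}^2\Big)^{1/2}\le C|\zeta|_* .\qedhere
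\]
\end{proof}

\subsection{Stability of the Cost}
For a real process $z$ on $\Omega\times\Omega'$, put
$\nn z=\big\|(\int_0^Tz^2ds+z(T)^2)^{1/2}\big\|_{L^r}$. By H\"older's inequality, for every event $G$,
\begin{equation}\label{holder}
\nn{\one_Gz}\le C\,\PP(G)^\beta\sup_s\|z(s)\|_{L^2}.
\end{equation}

\begin{lemma}\label{stab}
Let $(X,\nu,a)$ be a triple, and let $Y$ solve \eqref{MKV} with control $a$ and $Y(0)=X(0)$. Let $\eps\in(0,1]$, and put
\[
\zeta=\Phi(X,\nu,a)-X,\qquad z=d_{-1,r}(\nu,\Law(X))+|\zeta|_*+\eps|Y-X| .
\]
Then $|\mathcal J(Y,\Law(Y),a)-\mathcal J(X,\nu,a)|\le C\nn z$.
\end{lemma}

\begin{proof}
Put $E=Y-\Phi(X,\nu,a)$, $y=|E|_{-1}$ and $\Delta=d_{-1,r}(\Law(Y),\nu)$. Since $Y-X=E+\zeta$,
\begin{equation}\label{Delta}
|Y-X|_{-1}\le y+z,\qquad\Delta\le\|y\|_{L^r(\Omega)}+2\|z\|_{L^r(\Omega)} .
\end{equation}
Let $F=f(Y,\Law(Y),a)-f(X,\nu,a)$. By \eqref{f1} and Lemma \ref{drift},
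\[
\langle F,BE\rangle=\langle F,B(Y-X)\rangle-\langle F,B\zeta\rangle\le C(y^2+\Delta^2+z^2).
\]
It\^o's formula \eqref{ito} and \eqref{sig} then give, for all large $\alpha$,
\[
e^{-2\alpha s}y(s)^2+\alpha\int_0^se^{-2\alpha u}y^2du\le C\int_0^se^{-2\alpha u}(\Delta^2+z^2)\,du+M(s),
\]
where $M$ is a continuous local martingale starting at $0$ and $C$ does not depend on $\alpha$.

Write $\|v\|_\alpha=\|(\int_0^Te^{-2\alpha s}v^2ds)^{1/2}\|_{L^r}$. Since $r\le2$, Minkowski's integral inequality and \eqref{Delta} give $\|\Delta\|_\alpha\le\|y\|_\alpha+2\|z\|_\alpha$. Lenglart's inequality with exponent $r/2$ (Appendix \ref{app}) yields
\[
e^{-\alpha T}\|y(T)\|_{L^r}+\sqrt\alpha\,\|y\|_\alpha\le C(\|y\|_\alpha+\|z\|_\alpha).
\]
Fixing $\alpha$ large, we get $\nn y\le C\nn z$, and hence $\nn\Delta\le C\nn z$. Assumption \ref{A4} and \eqref{Delta} finish the proof.
\end{proof}

\subsection{Gaussian Smoothing}\label{sec:gauss}
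Fix $\eps\in(0,1]$, $m=m(\eps)$, an integer $D\ge m$ and a number $R>0$. Write $P=P_D$, and define on $H_D$
\[
\Gamma=\Gamma_\eps=m^{-1}(1+\eps^{-2}B)^{-1}.
\]
Then
\begin{equation}\label{Gamma}
\lambda_k^2\langle\Gamma e_k,e_k\rangle\le\eps^2/m,\qquad\|\Gamma^{-1}\|\le2m\eps^{-2}.
\end{equation}
The numbers $2^jR$, $j\ge0$, are called \emph{levels}. Let $\mathsf S$ be the product of the set of levels with $H_D$, with counting measure times Lebesgue measure. For a level $\rho$ and $x\in H$, let $g_{\rho,x}$ be the density on $\mathsf S$ of $\delta_\rho\otimes\mathcal N(Px,\rho^2\Gamma)$.

Levels play the role of the dyadic shells in \cite{FG,Le}. Second moment bounds for Gaussian-smoothed empirical measures appear in \cite{GGNP}. The point of the next lemma is that its bound does not depend on $D$.

\begin{lemma}\label{gauss}
Let $\rho_i$ be random levels and $X_i$ random elements of $H$, $1\le i\le n$, such that
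\[
\frac1n\sum_i\E\rho_i^2\le CR^2,\qquad\E\big[\exp(2m|X_i|^2/\rho_i^2)\,\big|\,\rho_i\big]\le\sqrt2\,e^{4m}.
\]
Then
\[
\int_{\mathsf S}\Big(\frac1{n^2}\sum_i\E\, g_{\rho_i,X_i}^2\Big)^{1/2}\le C\Big(\frac{e^{5m}N(\eps)}n\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For normal densities on $\mathbb R$ with variances $v\le w$,
\[
\int\frac{\mathcal N(x,v)^2}{\mathcal N(0,w)}=\frac{w}{\sqrt{v(2w-v)}}\,e^{x^2/(2w-v)}\le\sqrt{w/v}\;e^{x^2/w}.
\]
Apply this in the $k$-th coordinate with $v=\rho^2\langle\Gamma e_k,e_k\rangle$. For $k\le m$ take $w=\rho^2/m$, so that $\sqrt{w/v}\le\sqrt2\lambda_k/\eps$. For $k>m$ take $w=v$, which is at least $\rho^2/(2m)$. We obtain a probability density $p_\rho$ on $\{\rho\}\times H_D$ such that
\[
\int g_{\rho,x}^2/p_\rho\le2^{m/2}N(\eps)\exp(2m|x|^2/\rho^2)\qquad(x\in H).
\]
By the Cauchy--Schwarz inequality with weight $p_\rho$, the level $\rho=2^jR$ contributes at most $(e^{5m}N(\eps)\pi_j/n)^{1/2}$ to the integral, where $\pi_j=\frac1n\sum_i\PP(\rho_i=2^jR)\le C4^{-j}$. Now sum over $j$.
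\end{proof}

\section{Rate of Convergence of the Value Functions}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A4} hold. Let $n\ge1$, $(t,\bx)\in[0,T]\times H^n$ and $R=1+|\bx|_2$.
\begin{enumerate}[label=(\roman*)]
\item We have $u_n(t,\bx)-\V(t,\mu_\bx)\le CR\,\eps_n$.
\item If $\gamma=0$, then $\V(t,\mu_\bx)\le u_n(t,\bx)$.
\item We have $\V(t,\mu_\bx)-u_n(t,\bx)\le CR\,\eps_n$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\sup_k\lambda_k/\lambda_{2k}<\infty$;
\item $\inf_k\lambda_k^{1/k}>0$ and \eqref{Lip} holds.
\end{enumerate}
\item In all cases, $\V(t,\mu_\bx)-u_n(t,\bx)\le C_\theta R\,\eps_n^\theta$ for every $\theta\in(0,1)$.
\end{enumerate}
\end{theorem}

\subsection{The Upper Bound for $u_n$}
We need a version of the estimates of \cite{Le} for an arbitrary spectrum, in mean square, and for samples that need not be identically distributed.

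\begin{prop}\label{sample}
Let $X_1,\dots,X_n$ be independent, square integrable random elements of $H$, with empirical measure $\mu_{\mathbf X}$. Let $\nu$ be the average of their laws. Then $\E\,d_{-1,r}^2(\mu_{\mathbf X},\nu)\le C\mathcal M_2(\nu)\eps_n^2$.
\end{prop}

\begin{proof}
In this proof $R^2=\mathcal M_2(\nu)$. We may assume $R>0$ and $e^5\eps_n\le1$. Put $\eta_j=e^52^j\eps_n$, let $J$ be the last index with $\eta_J\le1$, and take $D=m(\eta_0)$. Let $\rho(x)$ be the smallest level that is at least $|x|$, so that $\rho(x)\le R+2|x|$.

The operators $\Gamma_{\eta_j}$ increase with $j$. So there is a centered Gaussian sequence $(\xi_j)_{j\le J}$ with independent increments and these covariances. If $U$ is independent of it, then
\[
Z_j=\big(\rho(U),\,PU+\rho(U)\xi_j\big)
\]
is a Markov chain whose transition kernels do not depend on the law of $U$. Let $\tau_j$ be the total variation distance between the laws of $Z_j$ for $U\sim\mu_{\mathbf X}$ and for $U\sim\nu$. The two densities are $\frac1n\sum_ig_{\rho(X_i),X_i}$, formed with $\eps=\eta_j$, and its expectation. Independence, Lemma \ref{gauss} and \eqref{N} give, for every $p$,
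\begin{equation}\label{tau}
\E\tau_j+\frac1n\le C\big(N(2^j\eps_n)/n\big)^{1/2}\le C_p2^{-jp/2}.
\end{equation}

Fix a realization of $\mathbf X$. By the maximal coupling theorem (Appendix \ref{app}), the two chains $Z,Z'$ can be coupled so that $\mathbf P(Z_j\ne Z_j')=\tau_j$ for all $j$. Attach $(U,\xi)$ and $(U',\xi')$ to them according to their conditional laws. On $\{Z_j=Z_j'\}$,
\[
|U-U'|_{-1}\le\eta_j(\Theta_j+\Theta_j'),\qquad\Theta_j=|U|+\eta_j^{-1}\rho(U)\,|P_{m(\eta_j)}\xi_j|_{-1},
\]
with $\Theta_j'$ defined likewise. For $j=J+1$ the same inequality holds everywhere, with $\Theta_{J+1}=|U|$. By \eqref{Gamma}, $\mathbf E(\Theta_j+\Theta_j')^2\le CM$, where $M=R^2+\mathcal M_2(\mu_{\mathbf X})$. Split according to the first $j$ with $Z_j=Z_j'$, taken to be $J+1$ if there is none. H\"older's inequality gives
\[
d_{-1,r}(\mu_{\mathbf X},\nu)\le CM^{1/2}\eps_n\Big(1+\sum_{j=0}^J2^j\tau_j^\beta\Big).
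\]
Replacing $X_i$ by an independent copy changes $\tau_j$ by at most $1/n$. Hence $\E[M\tau_j]\le2R^2(\E\tau_j+1/n)$. By H\"older's inequality and \eqref{tau},
\[
\E[M\tau_j^{2\beta}]\le(\E M)^{1-2\beta}(\E[M\tau_j])^{2\beta}\le C_pR^22^{-jp\beta}.
\]
Take $p\ge4/\beta$ and sum the $L^2$ norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take a $1$-optimal control for $\V(0,\mu_\bx)$, and let $\nu$ be the flow of laws of its state. The control and the state are adapted functionals of $(X_0,\upsilon,W^*,W)$, and $\nu$ is a functional of $W$. Add independent uniform variables $\upsilon_1,\dots,\upsilon_n$ to $\Omega'$. Evaluating the first two functionals at $(x_i,\upsilon_i,W^i,W)$ gives processes $a_i$ and $X_i$.

On $\{1,\dots,n\}\times\Omega'$ these form a triple $(X,\nu,a)$, whose joint law with the noises is that of the original triple. So it has the same cost, and $X=\Phi(X,\nu,a)$. Given $W$, the $X_i(s)$ are independent with average law $\nu(s)$. By Proposition \ref{sample}, \eqref{apriori} and \eqref{apriori2},
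\[
\E\,d_{-1,r}^2\big(\nu(s),\Law(X(s))\big)\le CR^2\eps_n^2 .
\]
Lemma \ref{stab}, with $\zeta=0$ and $\eps=\eps_n$, gives $J_n(0,\bx;\mathbf a)\le\mathcal J(X,\nu,a)+CR\eps_n$. By Remark \ref{freeze}, the left side is at least $u_n(0,\bx)$. Take the infimum over the original control.
\end{proof}

\subsection{The Lower Bound for $u_n$}
The main step concerns linear equations only. It says that a single process, driven by its own idiosyncratic noise, can stay close to the particles by changing from time to time the particle it imitates.

\begin{prop}\label{relabel}
Let $f_i,\sigma_i,\gamma_i$ be $(\mathcal F_s)$-progressively measurable, and let $R>0$ satisfy
\[
\frac1n\sum_i\E\Big[|x_i|^2+\int_0^T(|f_i|^2+|\sigma_i|^2)\,ds+\sup_s|\gamma_i(s)|^2\Big]\le R^2 .
\]
Put $x_i(s)=e^{sA}x_i+\int_0^se^{(s-u)A}[f_i\,du+\sigma_i\,dW+\gamma_i\,dW^i]$. Let $\Omega$ carry $(X_0,\upsilon,W^*)$ as in Section \ref{sec:limit}, with $X_0\sim\mu_\bx$. Let $\eps\in(0,1]$ and $m=m(\eps)$.

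Then there are an adapted, piecewise constant process $I$ on $\Omega\times\Omega'$, with values in $\{1,\dots,n\}$ and $x_{I(0)}=X_0$, and an event $G$, with the following properties. Set
\[
\zeta(s)=e^{sA}X_0+\int_0^se^{(s-u)A}\big[f_{I(u)}\,du+\sigma_{I(u)}\,dW+\gamma_{I(u)}\,dW^*\big]-x_{I(s)}(s).
\]
\begin{enumerate}[label=(\alph*)]
\item For almost every $\omega'$ and every $s$, $I(s)$ is uniformly distributed under $\mathbf P$.
\item $\PP(G^c)\le C\eps^{-1}\big(N(e^{-7}\eps)/n\big)^{1/8}$.
\item $\E[\one_G\lambda_k^2\langle\zeta(s),e_k\rangle^2]\le CR^2\eps^2/m$ for all $k\le m$ and $s\in[0,T]$.
\end{enumerate}
\end{prop}

Note that (a) and \eqref{maximal} imply
\begin{equation}\label{zeta}
\sup_s\E|\zeta(s)|^2\le CR^2 .
\end{equation}

\begin{proof}
\textbf{Preliminaries.} Let $h=T/K$ and $t_j=jh$. On $[t_j,t_{j+1})$ replace each coefficient by its average over $[t_{j-1},t_j)$, and by $0$ if $j=0$. The hypothesis is preserved, and the new coefficients converge to the old ones in $L^2$ as $K\to\infty$. Since $n$ is fixed, the resulting change in $\zeta(s)$ tends to $0$ in $L^2$, uniformly in $s$ and in $I$. We may therefore assume that the coefficients are constant and $\mathcal F_{t_j}$-measurable on each $[t_j,t_{j+1})$, and that $h$ is so small that
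\begin{equation}\label{h}
b:=2mh\eps^{-2}\le\frac1{18},\qquad\sqrt h+\max_{k\le m}\sup_{u\le h}|e^{uA^*}e_k-e_k|\le\frac\eps{\sqrt m}.
\end{equation}
Next choose $D\ge m$ with $K\lambda_{D+1}\le\eps/\sqrt m$, and use the notation of Section \ref{sec:gauss}. The operator $S=Pe^{hA}|_{H_D}$ contracts both norms. Hence $\|\Gamma^{-1/2}S\Gamma^{1/2}\|\le1$, and taking adjoints gives
\begin{equation}\label{sub}
S\Gamma S^*\le\Gamma .
\end{equation}

Write $x_i(t_j)=y_j^i+\chi_j^i$, where $\chi_0^i=0$ and
\[
\chi_{j+1}^i=\int_{t_j}^{t_{j+1}}e^{(t_{j+1}-u)A}\gamma_i(t_j)\,dW^i .
\]
Let $\rho_j^i$ be the smallest level that dominates all $|y_l^i|$ with $l\le j$ and all $|\gamma_i(t_l)|$ with $l<j$. We have $\max_l|y_l^i|^2\le2\sup_s|x_i(s)|^2+2\sum_l|\chi_l^i|^2$, so \eqref{maximal} gives
\begin{equation}\label{rho}
\E\bar\rho_j^{\,2}\le CR^2,\qquad\text{where }\bar\rho_j^{\,2}=\frac1n\sum_i(\rho_j^i)^2 .
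\end{equation}
Let $\mathcal H_j$ be generated by $\mathcal F_{t_j}$ and by $W$ up to time $t_{j+1}$. Then $y_{j+1}^i$ and $\rho_{j+1}^i$ are $\mathcal H_j$-measurable. Given $\mathcal H_j$, the $\chi_{j+1}^i$ are independent centered Gaussian vectors, and
\begin{equation}\label{chi}
\E[|\chi_{j+1}^i|^2\mid\mathcal H_j]\le h(\rho_{j+1}^i)^2 .
\end{equation}
Put $g_j^i=g_{\rho_j^i,x_i(t_j)}$ and $g_j=\frac1n\sum_ig_j^i$.

\textbf{Step 1.} We construct labels $I_j$, vectors $\xi_j\in H_D$ and decreasing events $G_j$, all determined at time $t_j$. Set
\[
Z_j=\big(\rho_j^{I_j},\,Px_{I_j}(t_j)+\xi_j\big)\in\mathsf S .
\]
The construction maintains the following property under $\mathbf P$, for almost every $\omega'$:
\begin{equation}\label{inv}
(I_j,Z_j)\text{ has density }g_j^i(z)/n,\quad\text{and $G_j$ and $I_j$ are independent given }Z_j .
\end{equation}
Each random choice below uses a new member of a sequence of independent uniform variables extracted from $\upsilon$, and is made measurably in $\omega'$.

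Choose $I_0$ uniformly in $\{i:x_i=X_0\}$, draw $\xi_0\sim\mathcal N(0,(\rho_0^{I_0})^2\Gamma)$, and let $G_0$ be the whole space. Suppose stage $j$ is complete, and write $i=I_j$. By \eqref{sub} we can draw
\[
\psi_{j+1}\sim\mathcal N\big(0,(\rho_{j+1}^i)^2\Gamma-(\rho_j^i)^2S\Gamma S^*\big).
\]
Define $\chi^*$ as $\chi_{j+1}^i$ with $W^*$ in place of $W^i$, and form the proposal
\[
Z^*=\big(\rho_{j+1}^i,\ P(y_{j+1}^i+\chi^*)+S\xi_j+\psi_{j+1}\big).
\]
Under $\mathbf P$ and given $I_j=i$, the vector $S\xi_j+\psi_{j+1}$ has law $\mathcal N(0,(\rho_{j+1}^i)^2\Gamma)$. It is independent of $\chi^*$, whose law is the conditional law of $\chi_{j+1}^i$ given $\mathcal H_j$. So the density of $Z^*$ under $\mathbf P$ is
\[
\bar g=\frac1n\sum_i\bar g^i,\qquad\bar g^i=\E[g_{j+1}^i\mid\mathcal H_j].
\]
Let $\tilde g\le\bar g$ be the density of $\mathbf P(G_j\cap\{Z^*\in\cdot\})$. It is $\mathcal H_j$-measurable. Write $g=g_{j+1}$.

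On $G_j$, accept the proposal with probability $\min(1,g/\tilde g)(Z^*)$. Let $G_{j+1}\subset G_j$ be the event of acceptance, and set $Z_{j+1}=Z^*$ on it. Its complement has $\mathbf P$-probability $\int(g-\tilde g)^+$. On the complement, draw $Z_{j+1}$ with density proportional to $(g-\tilde g)^+$. Then $Z_{j+1}$ has density $\min(g,\tilde g)+(g-\tilde g)^+=g$. Finally, choose $I_{j+1}=i'$ with probability $g_{j+1}^{i'}(Z_{j+1})/(ng(Z_{j+1}))$. This determines $\xi_{j+1}$, and \eqref{inv} holds at stage $j+1$.

Set $I(s)=I_j$ on $[t_j,t_{j+1})$, $I(T)=I_K$ and $G=G_K$. Property (a) follows from \eqref{inv}.

\textbf{Step 2.} The total variation distance between $g$ and $\bar g$ may be of order $\sqrt h$, so we cannot bound $\PP(G^c)$ by summing these distances. We use instead the quadratic quantity
\[
Q_j=\mathbf E\big[\mathbf P(G_j^c\mid Z_j)^2\big],
\]
for which $Q_0=0$ and $\PP(G^c)^2\le\E Q_K$. We claim that
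\begin{equation}\label{Q}
\E Q_{j+1}\le\E Q_j+2\,\E\int\frac{(g-\bar g)^2}{\bar g}.
\end{equation}
The integrals are over the levels $\rho_{j+1}^1,\dots,\rho_{j+1}^n$, on which $g$ and $\bar g$ are both positive.

At each point of $\mathsf S$ let $\phi(v)=((v-\tilde g)^+)^2/v$. By construction, $Q_{j+1}=\int\phi(g)$. By \eqref{inv}, $G_j$ and $Z^*$ are independent given $Z_j$, so Jensen's inequality gives
\[
\int\phi(\bar g)=\mathbf E\big[\mathbf P(G_j^c\mid Z^*)^2\big]\le Q_j .
\]
The function $\phi$ is $C^1$ and piecewise $C^2$ on $(0,\infty)$, with $0\le\phi'\le1$ and $\phi''(v)\le2/v$. Comparing it with $2v\log v$, we find
\[
\phi(g)-\phi(\bar g)-\phi'(\bar g)(g-\bar g)\le2\Big(g\log\frac g{\bar g}-g+\bar g\Big)\le2\,\frac{(g-\bar g)^2}{\bar g}.
\]
The linear term has conditional expectation $0$ given $\mathcal H_j$. This proves \eqref{Q}.

\textbf{Step 3.} We prove (b). Put $L_i=g_{j+1}^i/\bar g^i$ and $\pi_i=\bar g^i/(n\bar g)$, so that $\sum_i\pi_i=1$. By conditional independence, the Cauchy--Schwarz inequality and $\pi_i^2\le\pi_i$,
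\begin{equation}\label{CS}
\E\int\frac{(g-\bar g)^2}{\bar g}=\frac1n\sum_i\E\int\pi_i(L_i-1)^2\bar g^i
\le\Big(\frac1n\sum_i\E\int(L_i-1)^4\bar g^i\Big)^{\frac12}\Big(\frac1n\sum_i\E\int\pi_i\bar g^i\Big)^{\frac12}.
\end{equation}
Condition on $\mathcal H_j$, and change variables so that $Py_{j+1}^i$ becomes $0$ and $(\rho_{j+1}^i)^2\Gamma$ becomes the identity. By \eqref{Gamma} and \eqref{chi}, the covariance of $P\chi_{j+1}^i$ then has trace at most $b$. By Lemma \ref{mehler}, the first factor in \eqref{CS} is at most $18b$.

For the second factor, note that $\sum_i\pi_i\bar g^i\le(\sum_i(\bar g^i)^2)^{1/2}$. By Jensen's inequality,
\[
\frac1n\sum_i\E\int\pi_i\bar g^i\le\int_{\mathsf S}\Big(\frac1{n^2}\sum_i\E(g_{j+1}^i)^2\Big)^{1/2}.
\]
A centered Gaussian vector $\chi$ satisfies $\E e^{c|\chi|^2}\le(1-2c\E|\chi|^2)^{-1/2}$ whenever $0\le 2c\E|\chi|^2<1$. Since $|y_{j+1}^i|\le\rho_{j+1}^i$, the bounds \eqref{chi} and \eqref{h} give
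\[
\E\big[\exp\big(2m|x_i(t_{j+1})|^2/(\rho_{j+1}^i)^2\big)\,\big|\,\mathcal H_j\big]\le e^{4m}(1-8mh)^{-1/2}\le\sqrt2\,e^{4m}.
\]
Together with \eqref{rho}, this allows us to apply Lemma \ref{gauss}. Sum \eqref{Q} over $j$, and use $m^4\le e^{2m}$ and \eqref{N}:
\[
\PP(G^c)^2\le CKb\Big(\frac{e^{5m}N(\eps)}n\Big)^{1/4}\le\frac C{\eps^2}\Big(\frac{e^{7m}N(\eps)}n\Big)^{1/4}\le\frac C{\eps^2}\Big(\frac{N(e^{-7}\eps)}n\Big)^{1/4}.
\]

\textbf{Step 4.} We prove (c). Let $\zeta_j=\zeta(t_j)$. Then $\zeta_0=0$ and
\[
\zeta_{j+1}=e^{hA}\zeta_j+\big(y_{j+1}^{I_j}+\chi^*-x_{I_{j+1}}(t_{j+1})\big).
\]
On $G$ we have $Z_{j+1}=Z^*$, so $P$ maps the bracket to $\xi_{j+1}-S\xi_j-\psi_{j+1}$. Define $\xi_0'=\xi_0$ and $\xi_{j+1}'=S\xi_j'+\psi_{j+1}$. Then the recursion telescopes: on $G$,
\[
P\zeta_j=\xi_j-\xi_j'+v_j,\qquad\text{where }v_0=0,\quad v_{j+1}=Sv_j+Pe^{hA}(1-P)\zeta_j .
\]
We have $|v_j|_{-1}\le\lambda_{D+1}\sum_{l<j}|\zeta_l|$. By \eqref{zeta} and the choice of $D$, this is at most $CR\eps/\sqrt m$ in $L^2$.

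Under $\mathbf P$, the vector $\xi_j$ is centered with covariance $\bar\rho_j^{\,2}\Gamma$, by \eqref{inv}. The same holds for $\xi_j'$, by induction. Indeed, $\psi_{j+1}$ is centered given the earlier choices, and its covariance is $\bar\rho_{j+1}^{\,2}\Gamma-\bar\rho_j^{\,2}S\Gamma S^*$ because $I_j$ is uniform. Now \eqref{Gamma} and \eqref{rho} give (c) at the times $t_j$. For $s\in(t_j,t_{j+1})$,
\[
\zeta(s)=e^{(s-t_j)A}\zeta_j+\int_{t_j}^se^{(s-u)A}\gamma_{I_j}(t_j)\,(dW^*-dW^{I_j}).
\]
By \eqref{zeta} and \eqref{h}, $\|\langle\zeta(s)-\zeta_j,e_k\rangle\|_{L^2}\le CR\eps/\sqrt m$ for $k\le m$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)--(iv)]
Let $\mathbf a$ be a $1$-optimal control for $u_n(0,\bx)$, with trajectory $\bx(\cdot)$.

If $\gamma=0$, choose $I$ uniformly in $\{i:x_i=X_0\}$. Then $x_I(\cdot)$ solves \eqref{MKV} with control $a_I$, and its cost is $J_n(0,\bx;\mathbf a)$. With Remark \ref{freeze}, this proves (ii).

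In general, apply Proposition \ref{relabel} to the coefficients of \eqref{state} evaluated along $(\bx(\cdot),\mathbf a)$. By \eqref{f2}, \eqref{sig}, \eqref{apriori} and \eqref{apriori2}, its hypothesis holds with $CR$ in place of $R$. Put
\[
X(s)=x_{I(s)}(s),\qquad\nu(s)=\mu_{\bx(s)},\qquad a(s)=a_{I(s)}(s).
\]
By (a), we have $\Law(X)=\nu$, $\|a\|\le CR$ and $\mathcal J(X,\nu,a)=J_n(0,\bx;\mathbf a)$. The process $\Phi(X,\nu,a)-X$ is the process $\zeta$ of the proposition. Let $Y$ solve \eqref{MKV} with control $a$. By Remark \ref{freeze}, Lemma \ref{stab} and \eqref{apriori},
\[
\V(0,\mu_\bx)\le\mathcal J(Y,\Law(Y),a)\le J_n(0,\bx;\mathbf a)+C\nn{\,|\zeta|_*}+CR\eps .
\]
Let $\kappa(\eps)^2=\frac1m\sum_{k\le m}w_k\ge1$. By (c) and \eqref{zeta}, $\nn{\one_G|\zeta|_*}\le CR\kappa(\eps)\eps$. Since $|\zeta|_*\le C\eps^{-1}|\zeta|$, the bound \eqref{holder} gives $\nn{\one_{G^c}|\zeta|_*}\le CR\eps^{-1}\PP(G^c)^\beta$. Fix an integer $p\ge8+16/\beta$. Using (b) and taking the infimum over $\mathbf a$, we conclude that
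\begin{equation}\label{final}
\V(0,\mu_\bx)-u_n(0,\bx)\le CR\kappa(\eps)\eps\qquad\text{whenever }\eps\le1\text{ and }N(e^{-7}\eps)\le n\eps^p .
\end{equation}
It remains to choose $\eps$. By \eqref{apriori2} we may assume that $n$ is large.

For (iv), take $\theta'\in(\theta,1)$ and $\eps=\eps_n^{\theta'}$. By \eqref{N}, $N(e^{-7}\eps)/n\le C_{p'}\eps_n^{(1-\theta')p'}$ for every $p'$. So \eqref{final} applies for large $n$. Since $\kappa(\eps)\le(1+\log_2(1/\eps))^{3/2}$, this gives (iv).

For (iii), suppose first that $\inf_k\lambda_k^{1/k}>0$. Then there is $c>0$ with $m(\eta)\ge c\log(1/\eta)$ for all $\eta\in(0,1]$. Take $\eta=e^{p/c}\eps_n$. By \eqref{N}, $N(\eta)\le ne^{-pm(\eta)/c}\le n\eta^p$. So \eqref{final} applies with $\eps=e^7\eta$, which is a constant multiple of $\eps_n$. In case (b) we have $\kappa=1$, and the proof is complete.

In case (a) there is $b>0$ such that $\lambda_k\le(2l/k)^b\lambda_l$ for $k\le l$. In particular $\lambda_l\ge(2l)^{-b}$, so the same choice of $\eps$ is available. For $k\le m$ we have $\lambda_k/\eps\le\lambda_k/\lambda_{m+1}\le(4m/k)^b$. Therefore
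\[
\kappa(\eps)^2\le\int_0^1\big(1+b\log_2(4/u)\big)^3du<\infty .\qedhere
\]
\end{proof}

\section{Optimality of the Rate and Necessity of Compactness}

\begin{theorem}\label{optimal}
Let $B$ be bounded, self-adjoint and strictly positive, and let $A=0$ and $T=1$. The data in the following statements satisfy Assumptions \ref{A1}, \ref{A3}, \ref{A4} and \eqref{Lip} for every $r\in[1,2)$, with constants independent of $n$.
\begin{enumerate}[label=(\roman*)]
\item If $B$ is compact, there are data, independent of $n$ and without noise, such that
\[
\sup_{|\bx|_2\le1}\big(u_n(0,\bx)-\V(0,\mu_\bx)\big)\ge\eps_n/16\qquad\text{for all }n .
\]
\item If $B$ is compact, then for each $n$ there are data with constant $\gamma$, and $(t,\bx)$ with $|\bx|_2\le1$, such that $\V(t,\mu_\bx)-u_n(t,\bx)\ge c\,\eps_n$. Here $c>0$ is universal.
\item If $B$ is not compact, there are data without noise such that
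\[
\inf_n\sup_{|\bx|_2\le3}\big(u_n(0,\bx)-\V(0,\mu_\bx)\big)>0 .
\]
\item If $B$ is not compact, there are data with constant $\gamma$ such that $u_n(0,\mathbf 0)=0$ for all $n$, but $\V(0,\delta_0)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In all cases $l=0$, $\sigma=0$ and $\mathcal U_T(x,\mu)=\inf_{\nu\in\mathcal S}d_{-1,1}(\mu,\nu)$ for a set $\mathcal S$ of measures. Terminal costs given by a Wasserstein distance are used for lower bounds in finite dimensions in \cite{DDJ}. In (i) and (ii) we may assume $\lambda_1=1$, by scaling.

Let $\mathsf m_k$ be the uniform probability on the unit ball of $H_k$. A ball of radius $u$ for $|\cdot|_{-1}$ has $\mathsf m_k$-measure at most $u^k/(\lambda_1\cdots\lambda_k)$. Hence, for any $y_1,\dots,y_n\in H$,
\begin{equation}\label{volume}
\int\min_i|x-y_i|_{-1}\,\mathsf m_k(dx)\ge\int_0^\infty\Big(1-\frac{nu^k}{\lambda_1\cdots\lambda_k}\Big)^+du\ge\frac12\Big(\frac{\lambda_1\cdots\lambda_k}n\Big)^{1/k}.
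\end{equation}
The supremum in \eqref{epsn} is attained, because $\lambda_k\to0$.

(i) Let $\tilde\Lambda$ be the closed unit ball of $H$ and $f(x,\mu,q)=q$. For $j\ge0$, let $n_j$ be the largest $n$ with $\eps_n\ge2^{-j}$, and let $k_j$ attain the supremum defining $\eps_{n_j}$. Let $\mathcal S=\{\nu_j:j\ge0\}$, where $\nu_j$ is the translate by $2^{-j}e_1$ of
\[
\tfrac14\delta_{e_1}+\tfrac14\delta_{-e_1}+\tfrac12\mathsf m_{k_j}.
\]
These data also satisfy the hypotheses of \cite[Theorem 5.7]{dFGSW}.

Given $n$, take the least $j$ with $\eps_n\ge2^{-j}$. Then $n\le n_j$ and $2^{-j}\ge\eps_n/2$. Start all particles at $2^{-j}e_1$. A random control that is constant in time reaches $\nu_j$, so $\V=0$.

The terminal empirical measure $\mu$ has at most $n$ atoms, so $d_{-1,1}(\mu,\nu_j)\ge2^{-j}/4$ by \eqref{volume}. The first coordinates of these atoms lie in $[2^{-j}-1,2^{-j}+1]$. For $i\ne j$, the measure $\nu_i$ has an atom of mass $1/4$ whose first coordinate is at distance at least $2^{-j-1}$ from this interval. So $d_{-1,1}(\mu,\nu_i)\ge2^{-j}/8$. Hence $u_n\ge2^{-j}/8\ge\eps_n/16$.

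(ii) Let $f=0$, and let the idiosyncratic noise be a real Brownian motion times $e_1$. Let $\mathcal S$ consist of all measures with at most $n$ atoms and no other mass. Then $u_n=0$. Let $k$ attain the supremum in \eqref{epsn}. Weak balls of radius $\eps_n$ have $\mathsf m_k$-measure at most $1/n$. So we can choose $x_1,\dots,x_n$ successively in the unit ball, at mutual weak distances at least $\eps_n$.

For $t=1-\eps_n^2$, the terminal state is $X_0+\eps_n\xi e_1$ with $\xi$ standard normal. Fix any $n$ points. For at least half of the indices $i$, at most one of these points is at weak distance less than $\eps_n/2$ from $x_i$. Therefore
\[
\V(t,\mu_\bx)\ge\frac{\eps_n}2\inf_{y\in\mathbb R}\mathbf E\big[\one_{|\xi|\le1/4}\min(1/4,|\xi-y|)\big]=c\,\eps_n .
\]

(iii) By the spectral theorem, there are $c>0$ and an orthonormal sequence $(e_i)_{i\ge0}$ such that $|x|_{-1}\ge c|x|$ on its closed span. Let $f=q$, and let $\tilde\Lambda$ be the closed unit ball of the closed span of $(e_i)_{i\ge1}$. Let $\mathcal S=\{\nu_j:j\ge1\}$, with $\nu_j$ uniform on $\{3e_j+e_i:1\le i\le2j\}$. Start all particles at $3e_n$. Then $\V=0$.

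At time $1$ the particles are at distance at least $3\sqrt2-2$ from the support of each $\nu_j$ with $j\ne n$. At least half of the atoms of $\nu_n$ are at distance at least $\sqrt2/2$ from all the particles. So $u_n\ge c\sqrt2/4$.

(iv) Keep $f$ and $\tilde\Lambda$ from (iii), and let the idiosyncratic noise be a real Brownian motion times $e_0$. Let $\mathcal S$ consist of the measures $\frac1n\sum_{i=1}^n\delta_{e_i+y_ie_0}$, for all $n\ge1$ and $y\in\mathbb R^n$. The controls $a_i=e_i$ give $u_n(0,\mathbf 0)=0$.

In the limit problem, $Y(1)=w(1)e_0+\int_0^1a\,ds$, where $w$ is a Brownian motion on $\Omega$. Fix $\omega'$ and $\nu\in\mathcal S$, and couple $Y(1)$ with a variable $e_J+y_Je_0$ of law $\nu$. At most one index $i\le n$ satisfies $|\int_0^{3/4}a\,ds-e_i|<1/2$. Call it $J'$, and put $J'=1$ if there is none. If $|Y(1)-e_J-y_Je_0|<1/4$, then $J=J'$, because $|a|\le1$. Hence
\[
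|Y(1)-e_J-y_Je_0|\ge\min\big(1/4,\,|w(1)-y_{J'}|\big).
\]
The increment $w(1)-w(3/4)$ is independent of $(J',w(3/4))$. It follows that
\[
\V(0,\delta_0)\ge c\inf_{y\in\mathbb R}\mathbf E\min(1/4,|w(1/4)-y|)>0 .\qedhere
\]
\end{proof}

\section{Applications to Delay and Vintage Capital Models}\label{sec:app}
The two models of \cite[Section 9]{dFGSW} use $B=(A^{-1})^*A^{-1}$, which satisfies Assumptions \ref{A1} and \ref{A2}. So the $\lambda_k$ are the singular values of $A^{-1}$. For equations with delay $d$, and for vintage capital with maximal age $\Theta$ and depreciation rate $\delta$, one has respectively
\begin{align*}
H&=\mathbb R\times L^2(-d,0),&A^{-1}(x^0,x^1)&=\Big(-x^0,\,-x^0-\int_\cdot^0x^1(u)\,du\Big),\\
H&=L^2(0,\Theta),&A^{-1}x&=-\int_0^\cdot e^{-\delta(\cdot-u)}x(u)\,du .
\end{align*}
Up to a finite rank perturbation or invertible multiplication operators, both are the integration operator on an interval. Hence $\lambda_k\asymp1/k$. By Theorem \ref{main}, for all coefficients satisfying Assumptions \ref{A3} and \ref{A4},
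\[
|u_n(t,\bx)-\V(t,\mu_\bx)|\le\frac{C(1+|\bx|_2)}{\log n},\qquad n\ge2 .
\]
This covers non-concave revenues and noise specific to each store or subsidiary, both of which are excluded in the models of \cite{dFGSW}.

\appendix
\section{Probabilistic Tools}\label{app}

\subsection{Mild Processes}
Let Assumption \ref{A1} hold, and let $E(s)=e^{sA}E(0)+\int_0^se^{(s-u)A}[b\,du+c\,dW]$ with progressively measurable, square integrable $b$ and $c$. Then
\begin{gather}
\E\sup_{s\le T}|E(s)|^2\le C\,\E\Big[|E(0)|^2+\int_0^T(|b|^2+|c|^2)\,ds\Big],\label{maximal}\\
d|E|_{-1}^2=\big(2\langle E,A^*BE\rangle+2\langle b,BE\rangle+|B^{1/2}c|^2\big)ds+2\langle BE,c\,dW\rangle .\label{ito}
\end{gather}
See \cite[Theorem 1.112 and Proposition 1.164]{FGS} and \cite[Remark 5.2]{dFGSW}.

\subsection{Lenglart's Inequality}
Let $F,V,M$ be continuous adapted processes starting at $0$, with $V$ nondecreasing, $M$ a local martingale and $0\le F\le V+M$. Then $\E\sup_{s\le T}F(s)^p\le\frac{2-p}{1-p}\E V(T)^p$ for $0<p<1$ \cite[Proposition IV.4.7]{RY}.

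\subsection{Maximal Coupling}
Two Markov chains $Z,Z'$ on a Polish space with the same, possibly time-dependent, transition kernels can be coupled so that, for all $j$ simultaneously, $\mathbf P(Z_j\ne Z_j')$ equals the total variation distance between the laws of $Z_j$ and $Z_j'$. This is the Markov case of Goldstein's theorem \cite{Go}.

\subsection{A Gaussian Likelihood Ratio}
\begin{lemma}\label{mehler}
Let $\chi\sim\mathcal N(0,\Sigma)$ in $\mathbb R^D$, with $\operatorname{Tr}\Sigma\le b\le1/18$. Let $g$ and $\bar g$ be the densities of $\mathcal N(\chi,1)$ and $\mathcal N(0,1+\Sigma)$. Then $\big(\E\int(g/\bar g-1)^4\bar g\big)^{1/2}\le18b$.
\end{lemma}

\begin{proof}
Diagonalize $\Sigma$, with eigenvalues $v_l$, and discard the coordinates with $v_l=0$. Put $\varrho_l^2=v_l/(1+v_l)$. Let $z$ have density $\bar g$ and be independent of $\chi$, and let $\hat\chi,\hat z$ be the standardized vectors. Mehler's formula reads
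\[
(g/\bar g)(z)=\sum_\alpha\varrho^\alpha h_\alpha(\hat\chi)h_\alpha(\hat z),
\]
where the $h_\alpha$ are the normalized Hermite polynomials. The term with index $\alpha$ lies in the Wiener chaos of order $2|\alpha|$. Nelson's hypercontractive inequality \cite{Ne} states that $\|F\|_{L^4}^2\le\sum_k3^k\|F_k\|_{L^2}^2$, where $F_k$ is the component of $F$ in the $k$-th chaos. Therefore
\[
\|g/\bar g-1\|_{L^4}^2\le\sum_{\alpha\ne0}9^{|\alpha|}\varrho^{2\alpha}=\prod_l(1-9\varrho_l^2)^{-1}-1\le(1-9b)^{-1}-1\le18b .\qedhere
\]
\end{proof}

\end{document}
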